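# A short proof of the Mañé–Bochi dichotomy for symplectic diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochi proved that for a $C^1$-generic symplectic diffeomorphism, the Oseledets splitting is trivial or dominated along almost every orbit. We give a short, self-contained proof. The only perturbation we use is a linear map cut off by a bump function. It has the desired effect on just a small proportion of the points, but it can be tried again, later along the orbit, on the points where it failed. No case analysis, nested rotations or random walks are needed. The same argument proves the Bochi–Viana theorem for volume-preserving diffeomorphisms.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold of dimension $d$, with normalized volume $\mu$. Let $\mathcal D$ be its group of $C^1$ symplectic diffeomorphisms, with the $C^1$ topology.

For $f\in\mathcal D$ and almost every $x$, Oseledets' theorem [O] gives Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ and a splitting of $T_xM$ with one summand for each distinct exponent. The splitting is *trivial* if all the exponents vanish.

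If $\lambda_p>\lambda_{p+1}$, write $T_xM=E_x\oplus F_x$, where $E_x$ corresponds to the $p$ largest exponents and $F_x$ to the others. This splitting is *dominated along the orbit of $x$* if there is $\ell\ge1$ such that, at every point $y$ of the orbit,

$$|Df^\ell(y)v|\ge 2\,|Df^\ell(y)w|\qquad\text{for all unit vectors } v\in E_y,\ w\in F_y. \tag{1}$$

The Oseledets splitting is *dominated* if this holds for every $p$ with $\lambda_p>\lambda_{p+1}$. These notions do not depend on the Riemannian metric.

**Theorem A** (Bochi [B10]). *There is a residual set $\mathcal R\subset\mathcal D$ such that, for every $f\in\mathcal R$ and almost every $x$, the Oseledets splitting is trivial or dominated along the orbit of $x$.*

We deduce this from a statement about every $f\in\mathcal D$. Put
$$L_p(f)=\int(\lambda_1+\dots+\lambda_p)\,d\mu .$$

**Theorem B.** *Let $f\in\mathcal D$, $1\le p<d$ and $\Delta>0$. Let $Z$ be the set of regular points at which $\lambda_p-\lambda_{p+1}\ge\Delta$ and along whose orbit the corresponding splitting $E_x\oplus F_x$ is not dominated. Then*
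$$\liminf_{g\to f}L_p(g)\le L_p(f)-\frac{\Delta\,\mu(Z)}{160}.$$

In particular, the conclusion of Theorem A holds for every $f$ at which all the $L_p$ are continuous. Symplectic symmetry gives $L_p=L_{d-p}$, so continuity for $p\le d/2$ is enough. This is the continuity theorem of [B10].

### Previous work

Mañé announced Theorem A in 1983 [M83] and left an outline for surfaces [M96], which Bochi turned into a proof [B02]. Bochi and Viana [BV05] proved the volume-preserving analogue in all dimensions, and the symplectic case for $p=d/2$. Bochi [B10] proved the full theorem; see [RH] for a survey. Avila, Crovisier and Wilkinson [ACW] later obtained a stronger, global dichotomy, using Theorem A as an input. To my knowledge, [B10] contains the only previous proof of Theorem A.

### What is new

The contribution of this paper is the proof. Following Mañé, one lowers $L_p$ by a perturbation that sends a vector of the fast space into the slow space. In [B02, BV05, B10], the perturbation along a non-dominated orbit segment must achieve this at *most* points of its support. That requirement is the main source of difficulty.

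We only ask for success on a proportion $q>0$ of the points, however small. At the other points, the fast space is moved to a position that we do not control. This does no harm, because in the absence of domination *every* $p$-plane can be steered to meet *every* $(d-p)$-plane. So we try again on those points. After about $1/q$ trials, a quarter of the points have succeeded. The trials take place at different times, so their $C^1$ sizes do not add up.

| Step | In [B10] | Here |
|---|---|---|
| Linear algebra | Four types of non-domination, with symplectic normal forms | One computation with two vectors (§3) |
| Perturbation | A construction for each type, including nested rotations and a random walk | One cut-off, repeated (§4) |
| Globalization | The Kupka–Smale theorem, a castle of nearly full measure, return-time estimates | One tower of constant height and an exact identity (§5) |

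Several ideas are borrowed. The use of semicontinuity and of exterior powers follows [B02, BV05], and Lemma 5 is a version of the estimate in [BV05, Proposition 4.2]. Lemma 2 is a form of Franks' lemma [F]. Working on successively smaller balls, and leaving successful points alone, comes from the random walk construction in [B10]. The link between chains and domination goes back to Selgrade [S].

All the lemmas are proved below. Beyond calculus and basic measure theory, the proofs of Theorems A and B use only the theorems of Oseledets, Darboux and Baire, Poincaré recurrence, and the finite Vitali lemma. The last says that a finite family of balls has a disjoint subfamily whose concentric triples cover the union of the family.

The estimate for the size of the drop in [B10] is sharper than the one in Theorem B. That sharpness is not needed for Theorem A or for the continuity theorem, and we do not recover it.

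## 2. Preliminaries

Embed $M$ in a Euclidean space and use the induced Riemannian metric. We often write composition as a product. Fix $f\in\mathcal D$ and $1\le p<d$.

Oseledets' theorem provides an invariant set of full measure, whose points we call *regular*. On this set the exponents and the splitting are measurable and invariant, and $\sum_i\lambda_i=0$. At a regular point $x$, a basis $b_1,\dots,b_d$ adapted to the splitting satisfies
$$\lim_{j\to\pm\infty}\frac1j\log|Df^j(x)b_i|=\lambda_i .$$

Let $P_j:\mathbb R^d\to T_{f^jx}M$ have columns $e^{-j\lambda_i}Df^j(x)b_i$. These columns have length $e^{o(|j|)}$, and the volume they span does not depend on $j$. Using Cramer's rule for the inverse, we get

$$Df^j(x)=P_jA^jP_0^{-1},\qquad A=\operatorname{diag}(e^{\lambda_1},\dots,e^{\lambda_d}),\qquad \|P_j^{\pm1}\|\le e^{o(|j|)}. \tag{2}$$

We record three consequences.

* For $u=\sum c_ib_i\neq0$, the limits $\chi^\pm(u)=\lim_{j\to\pm\infty}\frac1j\log|Df^j(x)u|$ are
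$$\chi^+(u)=\max\{\lambda_i:c_i\ne0\},\qquad \chi^-(u)=\min\{\lambda_i:c_i\ne0\}.$$
* At any single regular point with $\lambda_p>\lambda_{p+1}$, inequality (1) holds for all large $\ell$. So the invariant measurable set $Z$ contains no periodic point.
* We have $\frac1n\log\|\wedge^pDf^n(x)\|\to\lambda_1+\dots+\lambda_p$.

By bounded convergence and subadditivity, the last point gives, for every $g\in\mathcal D$,

$$L_p(g)=\lim_{n\to\infty}I_n(g)=\inf_{n\ge1} I_n(g),\qquad\text{where}\quad I_n(g)=\frac1n\int\log\|\wedge^pDg^n\|\,d\mu. \tag{3}$$

**Theorem B implies Theorem A.** Each $I_n$ is continuous, so each $L_p$ is upper semicontinuous. Hence the common continuity points of $L_1,\dots,L_{d-1}$ form a residual set. At such a point, Theorem B gives $\mu(Z)=0$ for every $p$ and every rational $\Delta>0$. ∎

## 3. Steering subspaces

A *pair at $x$* consists of subspaces $E,F\subset T_xM$ of dimensions $p$ and $d-p$, not necessarily transverse. We say that $E$ *meets* $F$ if $E\cap F\ne\{0\}$. Let $\angle(E,F)$ be the least angle between nonzero vectors of $E$ and $F$. It is continuous, and it vanishes exactly when $E$ meets $F$.

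Fix $0<\varepsilon<1$. For $u\in T_xM$ write $|u|_j=|Df^j(x)u|$. A *chain of length $m\geq 1$* is a sequence of nonzero vectors $u_0,\dots,u_m\in T_xM$ such that
$$|u_{j+1}-u_j|_j<\varepsilon\,|u_j|_j\qquad(0\le j<m).$$
It *joins* the pair $(E,F)$ if $u_0\in E$ and $u_m\in F$. Define
$$O_m=\{x\in M:\ \text{every pair at $x$ is joined by a chain of length $m$}\}.$$

Being joined by a chain of length $m$ is an open condition on $(x,E,F)$. So the triples that are not joined form a compact set $N_m$, and $O_m$ is open, being the complement of its projection. Repeating the last vector of a chain shows that $N_{m+1}\subset N_m$ and $O_m\subset O_{m+1}$.

**Lemma 1.** *Let $x$ be a regular recurrent point with $\lambda_p>\lambda_{p+1}$. If $x\notin\bigcup_mO_m$, then $E_x\oplus F_x$ is dominated along the orbit of $x$.*

*Proof.* The compact sets $N_m$ are nested, so some pair $(E,F)$ at $x$ is joined by no chain at all. Therefore every infinite chain $u_0,u_1,\dots$ with $u_0\in E$ satisfies

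$$|u_j-w'|_j\ge\varepsilon|u_j|_j\qquad\text{for all } j\ge0,\ w'\in F. \tag{4}$$

Indeed, otherwise $u_0,\dots,u_j,w'$ would join the pair.

Take nonzero vectors $v\in E$ and $w\in F$, and put
$$r_j=\frac{|v|_j}{|w|_j},\qquad s_j=\frac{\varepsilon^2}2\sum_{0\le i<j}r_i,\qquad u_j=v+s_jw .$$
Applying (4) to the constant chain $v,v,\dots$ gives $|u_j|_j\ge\varepsilon|v|_j$. Hence
$$|u_{j+1}-u_j|_j=\tfrac{\varepsilon^2}{2}|v|_j<\varepsilon|u_j|_j,$$
so $(u_j)$ is a chain. Applying (4) to this chain, with $w'=s_jw$, gives $|u_j|_j\le|v|_j/\varepsilon$. Thus $s_j|w|_j\le|u_j|_j+|v|_j\le 2|v|_j/\varepsilon$. In other words,
$$\sum_{0\le i<j}r_i\le Kr_j\quad\text{for all } j\geq 0,\qquad\text{where } K=4/\varepsilon^3 .$$

In particular $r_t\le Kr_i$ whenever $0\le t\le i$. Summing over $t\le i<t+\ell$ gives $\ell\, r_t\le K^2r_{t+\ell}$. Fix an integer $\ell\ge2K^2$. We have shown that, for all $t\ge0$,

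$$\frac{|v|_{t+\ell}}{|v|_t}\ge2\,\frac{|w|_{t+\ell}}{|w|_t}\qquad\text{for all nonzero } v\in E,\ w\in F. \tag{5}$$

Choose $t_i\to\infty$ such that $f^{t_i}x\to x$ and $(Df^{t_i}E,Df^{t_i}F)$ converges to a pair $(E',F')$ at $x$. By continuity, this pair satisfies (5) for all $t\in\mathbb Z$. It remains to identify it with $(E_x,F_x)$.

By (5), $\chi^\pm(v)>\chi^\pm(w)$ for all nonzero $v\in E'$ and $w\in F'$. By a dimension count, $E'$ meets $\operatorname{span}(b_p,\dots,b_d)$. So $\chi^+<\lambda_p$ on $F'\setminus\{0\}$, which forces $F'=F_x$. Taking $w=b_{p+1}$ now gives $\chi^->\lambda_{p+1}$ on $E'\setminus\{0\}$, which forces $E'=E_x$. ∎

## 4. Repeated trials

Fix $0<\delta\le\frac12$. Call $h\in\mathcal D$ *small* if
$$|h(x)-x|+|Dh(x)v-v|\le\delta\qquad\text{for all } x\in M \text{ and all unit } v\in T_xM,$$
the differences being taken in the ambient Euclidean space. Given a neighbourhood of $f$, we can choose $\delta$ so that it contains $fh$ for every small $h$.

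A diffeomorphism is *supported in* an open set $W$ if it is the identity outside a compact subset of $W$. It then preserves $W$. A product of small maps with disjoint supports is small.

### The cut-off

**Lemma 2.** *There are $\varepsilon,\theta_0\in(0,1)$ with the following property. Let $z\in M$, and let $u,u'\in T_zM$ satisfy $|u'-u|<\varepsilon|u|$. Then there is a local diffeomorphism $\sigma$, with $\sigma(z)=z$ and $D\sigma(z)u=u'$, such that for every sufficiently small $r>0$ some small map supported in $B(z,r)$ equals $\sigma$ on $B(z,\theta_0r)$.*

*Proof.* We first work at the origin of the standard symplectic $\mathbb R^d$. Fix a smooth function $\beta$, compactly supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. For $X$ in the symplectic Lie algebra, let $H_X$ be the quadratic Hamiltonian of the linear field $\xi\mapsto X\xi$. Let $h_X$ be the time-one map of the Hamiltonian $\beta H_X$.

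As $X\to0$, $h_X$ tends to the identity in $C^1$. For $X$ near $0$, it equals $e^X$ on $B(0,\frac14)$. For $0<\rho\le1$, the symplectic map $\xi\mapsto\rho\, h_X(\xi/\rho)$ is at least as $C^1$-close to the identity as $h_X$. It is supported in $B(0,\rho)$ and equals $e^X$ on $B(0,\rho/4)$.

Let $u$ be a unit vector. The derivative of $X\mapsto e^Xu$ at $0$ is $X\mapsto Xu$. It is onto, because $X=JS$ with $J$ the standard complex structure and $S$ an arbitrary symmetric matrix. So the image of any ball $\{\|X\|<\eta\}$ contains a ball around $u$. The radius of the latter can be taken independent of $u$, because the unitary group is transitive on the unit sphere. Hence $u'=e^Xu$ with $X$ as near to $0$ as we wish, provided $|u'-u|/|u|$ is sufficiently small. We take $\sigma=e^X$.

Finally, a finite Darboux atlas and translations provide a symplectic chart centred at each $z\in M$, whose size and $C^2$ bounds (for the chart and its inverse) are independent of $z$. Transport the construction by this chart, taking $\rho$ to be a fixed small multiple of $r$. ∎

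From now on, chains and the sets $O_m$ are defined using this $\varepsilon$.

### Perturbations along an orbit segment

It is convenient to pull all perturbations back to time $0$. For an open set $W$, let $\mathcal A_T(W)$ be the set of products
$$\Phi=\phi_{T-1}\cdots\phi_1\phi_0$$
in which each $\phi_j\in\mathcal D$ is supported in $W$ and each $f^j\phi_jf^{-j}$ is small. We need four properties.

**(a)** There is a constant $C_T\geq 1$, independent of $W$, such that $\|D\Phi^{\pm1}\|\le C_T$ for all $\Phi\in\mathcal A_T(W)$.

**(b)** If $W_1,\dots,W_s\subset W$ are disjoint and $\Phi_i\in\mathcal A_T(W_i)$, then $\Phi_1\cdots\Phi_s\in\mathcal A_T(W)$.

**(c)** If $\Phi\in\mathcal A_t(W)$ and $\Psi\in\mathcal A_m(f^tW)$, then $f^{-t}\Psi f^t\Phi\in\mathcal A_{t+m}(W)$.

**(d)** If $W,fW,\dots,f^{T-1}W$ are pairwise disjoint and $\Phi\in\mathcal A_T(W)$, then $L_p(f\Phi)=L_p(fh)$ for some small $h$.

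Properties (a)–(c) are immediate from the definitions. For (d), put
$$h=\prod_{0\le j<T}f^j\phi_jf^{-j},\qquad \Gamma=\prod_{1\le j<T}f^j(\phi_{T-1}\cdots\phi_j)f^{-j}.$$
In each product the factors have disjoint supports, and so $h$ is small. We have $\Gamma\circ fh=f\Phi\circ\Gamma$. Indeed, on $f^jW$ with $0\le j<T$ both sides equal $f^{j+1}\phi_{T-1}\cdots\phi_jf^{-j}$, and elsewhere both equal $f$. So $fh$ and $f\Phi$ are conjugate in $\mathcal D$, which proves (d).

**Lemma 3** (one trial). *For each $m$ there is $\theta\in(0,1)$ with the following property. Let $(E,F)$ be a pair at a point $z\in O_m$. Then there is a local diffeomorphism $\sigma$ fixing $z$ such that:*

* *$D\sigma(z)E$ meets $F$;*
* *for every sufficiently small $r>0$, some $\Psi\in\mathcal A_m(B(z,r))$ equals $\sigma$ on $B(z,2\theta r)$.*

*Proof.* Take a chain $u_0,\dots,u_m$ joining the pair, and let $R\ge1$ be a Lipschitz constant for $f^{\pm1}$. For $0\le j<m$, apply Lemma 2 at $f^jz$ to the vectors $Df^j(z)u_j$ and $Df^j(z)u_{j+1}$, with radius $R^{-m}r$. We get a local diffeomorphism $\sigma_j$, independent of $r$, and a small map $h_j$.

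The map $\phi_j=f^{-j}h_jf^j$ is supported in $B(z,r)$ and fixes $z$, and $D\phi_j(z)u_j=u_{j+1}$. It equals $\tilde\sigma_j=f^{-j}\sigma_jf^j$ on $B(z,\theta_0R^{-2m}r)$.

Put $\Psi=\phi_{m-1}\cdots\phi_0$ and $\sigma=\tilde\sigma_{m-1}\cdots\tilde\sigma_0$. Then $D\sigma(z)u_0=u_m$. The partial products $\phi_j\cdots\phi_0$ fix $z$ and are $C_m$-Lipschitz by (a). So $\Psi=\sigma$ on $B(z,2\theta r)$, where $2\theta=\theta_0R^{-2m}/C_m$. ∎

The next proposition is the heart of the proof. Its point is that $k$ does not depend on $W$ or $\gamma$, and that the proportion $\frac14$ does not depend on $\delta$.

**Proposition 4** (repeated trials). *For each $m$ there is $k\geq 1$ with the following property. Let $Y$ be the open set of points $y$ such that $f^{im}y\in O_m$ for at least half of the indices $i\in\{0,\dots,k-1\}$. Let $W\subset Y$ be open, let $(E(y),F(y))_{y\in W}$ be a continuous field of pairs, and let $\gamma>0$. Then there is $\Phi\in\mathcal A_{km}(W)$ such that*

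$$\angle\big(D\Phi(y)E(y),\,F(\Phi y)\big)<\gamma \tag{6}$$

*on a subset of $W$ of measure at least $\mu(W)/4$.*

*Proof.* Let $\theta$ be given by Lemma 3. Choose $q>0$ such that
$$\mu(B(z,\theta r))\ge2q\,\mu(B(z,3r))\qquad\text{for all } z\in M,\ 0<r\le1,$$
and take $k\ge1/q$. Say that a map *succeeds* at $y$ if it satisfies (6) there. This is an open condition on $y$.

We construct maps $\Phi_i\in\mathcal A_{im}(W)$ and increasing compact sets $S_i\subset W$, for $0\le i\le k$, such that $\Phi_i$ succeeds on $S_i$ and

$$\mu(S_{i+1})-\mu(S_i)\ge q\,\big(\mu(W\cap f^{-im}O_m)-\mu(S_i)\big). \tag{7}$$

Start with $\Phi_0=\mathrm{id}$ and $S_0=\varnothing$. Given $\Phi_i$ and $S_i$, put
$$t=im,\qquad G=f^t\Phi_i,\qquad U=(f^tW\cap O_m)\setminus G(S_i).$$
The set $U$ is open, and $\mu(U)\ge\mu(W\cap f^{-t}O_m)-\mu(S_i)$.

For each $z=G(y)\in U$, apply Lemma 3 to the pair
$$\big(DG(y)E(y),\ Df^t(\Phi_iy)F(\Phi_iy)\big)$$
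at $z$, obtaining $\sigma_z$. The map $f^{-t}\sigma_zG$ sends $y$ to $\Phi_iy$, and it succeeds at $y$ with angle zero. Choose $r_z\le 1$ small enough for Lemma 3, and so small that $B(z,r_z)\subset U$ and this map succeeds on $G^{-1}B(z,r_z)$. Let $\Psi_z\in\mathcal A_m(B(z,r_z))$ be the map given by that lemma.

Finitely many of these balls cover at least half the measure of $U$. By the Vitali lemma there is a finite set $\Sigma\subset U$ such that the balls $B(z,r_z)$, $z\in\Sigma$, are disjoint and
$$\sum_{z\in\Sigma}\mu(B(z,3r_z))\ge\mu(U)/2 .$$
Define
$$\Phi_{i+1}=f^{-t}\Big(\prod_{z\in\Sigma}\Psi_z\Big)G,\qquad S_{i+1}=S_i\sqcup\bigsqcup_{z\in\Sigma}G^{-1}\overline B(z,\theta r_z).$$

By (b) and (c), $\Phi_{i+1}\in\mathcal A_{t+m}(W)$. It equals $\Phi_i$ near $S_i$, and it equals $f^{-t}\sigma_zG$ near $G^{-1}\overline B(z,\theta r_z)$. So it succeeds on $S_{i+1}$. The measure added to $S_i$ is at least $q\mu(U)$, which gives (7).

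Now sum (7) over $0\le i<k$. Since $W\subset Y$ and $S_i\subset S_k$, we get
$$\mu(S_k)\ge qk\,\big(\tfrac12\mu(W)-\mu(S_k)\big).$$
As $qk\ge1$, this gives $\mu(S_k)\ge\mu(W)/4$. Take $\Phi=\Phi_k$. ∎

## 5. The exponent drops

For a linear isomorphism $Q:T_yM\to T_{y'}M$, define
$$\psi_n(Q)=\frac1{n^2}\sum_{a=0}^{n-1}\log\frac{\big\|\wedge^p\big(Df^{n-a}(y')\,Q\,Df^a(f^{-a}y)\big)\big\|}{\big\|\wedge^pDf^n(f^{-a}y)\big\|}.$$
This is the change in the growth rate caused by inserting $Q$ into an orbit segment of length $n$, averaged over the position of the insertion. It is a continuous function of $(y,y',Q)$.

**Lemma 5.** *Let $x$ be regular with $\lambda_p-\lambda_{p+1}\ge\Delta$, and let $C\ge1$. As $n\to\infty$, uniformly over isomorphisms $Q:T_xM\to T_xM$ with $\|Q\|\le C$, we have $\psi_n(Q)\le o(1)$, and*
$$\psi_n(Q)\le-\Delta/4+o(1)\qquad\text{if } QE_x \text{ meets } F_x.$$

*Proof.* Use (2), and put $\tilde Q=P_0^{-1}QP_0$. The linear maps in the numerator and in the denominator are
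$$P_{n-a}\,A^{n-a}\tilde QA^a\,P_{-a}^{-1}\qquad\text{and}\qquad P_{n-a}\,A^n\,P_{-a}^{-1}.$$
Deleting the outer factors changes each logarithm by $o(n)$, uniformly in $a$ and $Q$.

For a set $I$ of $p$ indices write $\lambda_I=\sum_{i\in I}\lambda_i$, and let $I_0=\{1,\dots,p\}$. Then $\|\wedge^pA^n\|=e^{n\lambda_{I_0}}$, and $\lambda_I\le\lambda_{I_0}-\Delta$ for $I\ne I_0$. The entries of $\wedge^p(A^{n-a}\tilde QA^a)$ are
$$e^{(n-a)\lambda_I+a\lambda_J}\det\tilde Q_{IJ},$$
and the minors $\det\tilde Q_{IJ}$ are uniformly bounded. This proves the first estimate.

If $QE_x$ meets $F_x$, then $\det\tilde Q_{I_0I_0}=0$. Every entry is then $O\big(e^{n\lambda_{I_0}-\Delta\min(a,n-a)}\big)$. Since $n^{-2}\sum_{a<n}\min(a,n-a)\to\frac14$, the second estimate follows. ∎

### Proof of Theorem B

We may assume that $\mu(Z)>0$. Fix $\delta$, and hence $\varepsilon$, as in §4.

**Step 1: constants.** By Lemma 1 and Poincaré recurrence, almost every point of $Z$ lies in the increasing union $\bigcup_mO_m$. Choose $m$ with $\mu(Z\setminus O_m)<\mu(Z)/4$. Let $k$ and $Y$ be as in Proposition 4, and put $T=km$.

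If $x\in Z\setminus Y$, then more than half of the points $f^{im}x$, $0\le i<k$, lie in $Z\setminus O_m$. Integrating gives $\frac k2\,\mu(Z\setminus Y)\le k\,\mu(Z\setminus O_m)$. Hence
$$\mu(Z\cap Y)>\mu(Z)/2 .$$

**Step 2: good balls.** Call an open ball $V\subset Y$, with $\mu(\partial V)=0$, *$n$-good* if:

* $V,fV,\dots,f^{n-1}V$ are pairwise disjoint;
* for every open $W\subset V$ there is $\Phi\in\mathcal A_T(W)$ with

$$\int_W\psi_n(D\Phi(y))\,d\mu(y)\le-\frac{\Delta}{40}\,\mu(W). \tag{8}$$

We claim that each $x\in Z\cap Y$ is the centre of an $n$-good ball for every sufficiently large $n$.

Extend $(E_x,F_x)$ to a continuous field of pairs $(E(y),F(y))$ near $x$, for example a field that is constant in a chart. Take $n$ so large that the error terms in Lemma 5, with $C=C_T$, are less than $\Delta/40$. Then there are a ball $V$ centred at $x$ and $\gamma>0$ such that every $Q:T_yM\to T_{y'}M$ with $y,y'\in V$ and $\|Q^{\pm1}\|\le C_T$ satisfies
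$$\psi_n(Q)<\frac\Delta{40},\qquad\text{and}\qquad \psi_n(Q)<-\frac\Delta5\quad\text{if }\angle\big(QE(y),F(y')\big)<\gamma .$$
Indeed, otherwise we could take a convergent sequence of counterexamples with $y,y'\to x$ and $\gamma\to0$, and its limit would contradict Lemma 5.

Since $x$ is not periodic, we can shrink $V$ so that it lies in $Y$, has null boundary and has the required disjoint iterates. Given an open set $W\subset V$, let $\Phi$ be given by Proposition 4. By (a), the two bounds above apply to $Q=D\Phi(y)$. So the integral in (8) is at most
$$\frac\Delta{40}\,\mu(W)-\frac\Delta5\cdot\frac{\mu(W)}4=-\frac\Delta{40}\,\mu(W).$$
This proves the claim.

**Step 3: a tower.** By the claim and Fatou's lemma, for every large $n$ the union of all $n$-good balls has measure greater than $\mu(Z)/2$. Fix such an $n\ge T$. Choose finitely many $n$-good balls $V_1,\dots,V_s$ whose union still has measure greater than $\mu(Z)/2$. Define successively
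$$W_i=V_i\setminus\bigcup_{l<i}\ \bigcup_{|j|<n}f^j\big(\overline{W_l}\big),\qquad\text{and put}\quad W=W_1\sqcup\dots\sqcup W_s .$$

By induction, each $W_i$ is open and has null boundary. By construction, $W,fW,\dots,f^{n-1}W$ are pairwise disjoint, and $\bigcup_{|j|<n}f^j\overline W$ contains every $V_i$. Therefore
$$n\,\mu(W)\ge\mu(Z)/4 .$$
Choose a map satisfying (8) on each $W_i$. By (b), the product $\Phi$ of these maps belongs to $\mathcal A_T(W)$, and it satisfies (8) on $W$.

**Step 4: conclusion.** Let $g=f\Phi$. An orbit segment $x,fx,\dots,f^{n-1}x$ visits $W$ at most once. If it does not visit $W$, then $g^n=f^n$ near $x$. If it visits $W$ at time $a$, then $g^n=f^{n-a}\Phi f^a$ near $x$, because $\Phi$ preserves $W$. Changing variables by $y=f^ax$ on each set $f^{-a}W$, we obtain the identity
$$I_n(g)=I_n(f)+n\int_W\psi_n(D\Phi(y))\,d\mu(y).$$

By (d), (3), (8) and Step 3, there is a small $h$ such that
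$$L_p(fh)=L_p(g)\le I_n(g)\le I_n(f)-\frac{\Delta\,\mu(Z)}{160}.$$
Here $n$ can be taken arbitrarily large, and $I_n(f)\to L_p(f)$. Since $\delta$ was arbitrary, Theorem B follows, and with it Theorem A. ∎

## 6. Two complements

### Volume-preserving diffeomorphisms

The proofs of Theorems A and B used the symplectic structure, beyond the invariance of $\mu$, only in Lemma 2. That lemma also holds for the group of $C^1$ diffeomorphisms preserving a smooth volume on a closed manifold of dimension $d\ge2$.

To see this, use charts in which the volume is standard, and take $X$ of trace zero. The $(d-1)$-form $\iota_{X\xi}\mathrm{vol}$ is closed, so it has a primitive $\alpha_X$ depending linearly on $X$. Let $h_X$ be the time-one map of the divergence-free field corresponding to $\mathrm d(\beta\alpha_X)$. The map $X\mapsto Xu$ is again onto, and $SO(d)$ replaces the unitary group.

So Theorems A and B hold in this setting too. This reproves Theorems 1 and 2 of [BV05].

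### Mañé's formulation

Return to the symplectic case, with $M$ connected. Let $E^+$, $E^0$ and $E^-$ be the sums of the Oseledets spaces with positive, zero and negative exponents. By symplectic symmetry, $\dim E^+=\dim E^-$ and $\dim E^0$ is even.

As in [B10], Mañé's statement follows from Theorem A and two facts from [BV04, Theorem 11 and Corollary B.1]. Neither was used above.

1. If a symplectic diffeomorphism has a dominated splitting $E\oplus F$ over an invariant set, with $\dim E\le\dim F$, then $E$ is uniformly expanded.
2. A generic $f\in\mathcal D$ is either Anosov or has no hyperbolic set of positive measure.

**Corollary.** *For generic $f\in\mathcal D$, either $f$ is Anosov, or at almost every $x$ one of the following holds:*

* *all Lyapunov exponents vanish;*
* *$E^+\oplus E^0\oplus E^-$ is partially hyperbolic along the orbit of $x$, and $\dim E^0\ge2$.*

*Proof.* Take $f$ satisfying Theorem A and fact 2. At almost every point with a nonzero exponent, $E^+\oplus E^0\oplus E^-$ is dominated along the orbit. By fact 1, applied to $f$ and to $f^{-1}$, $E^+$ is uniformly expanded and $E^-$ is uniformly contracted along the orbit. This is partial hyperbolicity.

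Among these points, those with $E^0=\{0\}$ lie in a countable union of hyperbolic sets, indexed by the hyperbolicity constants. By fact 2, they form a null set unless $f$ is Anosov. ∎
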